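\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathtools,cite}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\dd}{\,d}
\newcommand{\DA}{\mathrm{DA}}
\newcommand{\cb}{\mathrm{cb}}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spr}{spr}

\title[Von Neumann and Crouzeix inequalities for commuting matrices]{The Sharp Order of Growth in the von Neumann and Crouzeix Inequalities on the Ball}
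\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of growth of the constants in the Hartz--Richter--Shalit inequality. For fixed $d\geq2$, the best constant in von Neumann's inequality on the ball, for row contractions formed by $d$ commuting matrices of order $n$, is comparable to $n^{(d-1)/(2d)}$. The earlier upper bounds were exponential in $n$. If only the joint numerical range is assumed to lie in the ball, the best constant is comparable to $n^{(d-1)/d}$. Both results hold for scalar and for matrix-valued polynomials. The proofs use weighted column and row square functions, a dimension count, and extremal vectors for the completely bounded norm. We also prove that no polynomial bound holds uniformly in $d$, and that the convex hull of the joint numerical range of any $d$ commuting matrices is a complete $K$-spectral set, with $K$ polynomial in $n$ for fixed $d$.
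\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

In 1951, von Neumann \cite{vonNeumann} proved that $\norm{p(T)}\leq\max_{|z|\leq1}|p(z)|$ for all polynomials $p$ and all Hilbert space contractions $T$. On the open unit ball $\B$ of $\C^d$, the counterpart of a contraction is a commuting \emph{row contraction}, that is, a commuting tuple $T=(T_1,\ldots,T_d)$ with $\sum_jT_jT_j^*\preceq I$. The corresponding inequality is
\begin{equation}\label{eq:vN}
        \norm{p(T)}\leq C\sup_{z\in\B}\abs{p(z)}.
\end{equation}
In 1978, Drury \cite{Drury} showed that for $d\geq2$ it fails with every constant $C$; see also \cite{Arveson}.

In 2022, Hartz, Richter, and Shalit \cite{HRS} found that \eqref{eq:vN} becomes true once the dimension of the Hilbert space is fixed. Let $C_{d,n}$ be the best constant for commuting row contractions in $M_n(\C)^d$. Let $C^{\cb}_{d,n}$ be the best constant when $p$ is replaced by a matrix-valued polynomial $F=\sum F_\alpha z^\alpha$ of any size, with $F(T)=\sum F_\alpha\otimes T^\alpha$. Hartz, Richter, and Shalit proved that
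\[
        C_n=\sup_dC_{d,n}<\infty .
\]
Their induction loses a factor at each step, and for fixed $d$ it gives a bound exponential in $n$. Kiri \cite{Kiri} recently extended the theorem to a class of noncommutative operator balls, again with exponential constants. In the other direction, the monomials $(z_1\cdots z_d)^k$ of \cite{Drury,Arveson} give a lower bound of order $n^{(d-1)/(4d)}$, which is $n^{1/8}$ for pairs. On the polydisk, work of Daher gives an upper bound of order $(\log n)^d$ \cite[Corollary~4.21]{Pisier}. On the ball the true order has remained open, and to our knowledge no subexponential bound was available.

Our main result determines this order for every $d$.

\begin{theorem}\label{thm:row}
For every $d\geq2$ there are constants $a_d,A_d>0$ such that
\begin{equation}\label{eq:row}
 a_d\,n^{\frac{d-1}{2d}}\leq C_{d,n}\leq C^{\cb}_{d,n}\leq A_d\,n^{\frac{d-1}{2d}}
 \qquad(n\geq1).
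\end{equation}
\end{theorem}

For pairs of matrices the order is therefore $n^{1/4}$. Although all the exponents in \eqref{eq:row} are below $1/2$, the dimension-free constant $C_n$ grows faster than every power of $n$.

\begin{theorem}\label{thm:superpolynomial}
For every $m\geq2$, one has $C_{m^2,4^m}\geq m^{m/2}$. Hence there is $c>0$ such that $C_n\geq n^{c\log\log n}$ for all large $n$.
\end{theorem}

The same method applies to Crouzeix's problem in several variables. The joint numerical range of $T$ is
\[
 W(T)=\{(\ip{T_1x}{x},\ldots,\ip{T_dx}{x}):\norm x=1\}.
\]
For $d=1$, Crouzeix \cite{Crouzeix} conjectured that $W(T)$ is a $2$-spectral set. The case of a disk is a theorem of Okubo and Ando \cite{OkuboAndo}. The scalar conjecture was proved by Jin \cite{Jin} and by Lorist and Schwenninger \cite{LS}. Its matrix-valued form was proved for $n\leq3$ by \AA hag, Czy\.z, and Virtanen \cite{ACV}, and then in general in \cite{OpenAI}.

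A row contraction satisfies $W(T)\subset\overline\B$. Drury's example thus excludes a constant independent of $n$ when $d\geq2$, and the question is again one of growth. Let $K_{d,n}$ and $K^{\cb}_{d,n}$ be the best scalar and matrix-valued constants in \eqref{eq:vN} for all commuting $T\in M_n(\C)^d$ with $W(T)\subset\overline\B$. The weaker hypothesis exactly doubles the exponent.

\begin{theorem}\label{thm:numerical}
For every $d\geq2$ there are constants $a_d,A_d>0$ such that
\begin{equation}\label{eq:numerical}
 a_d\,n^{\frac{d-1}{d}}\leq K_{d,n}\leq K^{\cb}_{d,n}\leq A_d\,n^{\frac{d-1}{d}}
 \qquad(n\geq1).
\end{equation}
\end{theorem}

A different argument gives polynomial growth with no assumption on the shape of the numerical range.

\begin{theorem}\label{thm:convex}
For every $d\geq2$ there is a constant $A_d$ such that
\begin{equation}\label{eq:convex}
 \norm{F(T)}\leq A_d\,n^{100d^2}\max_{z\in\conv W(T)}\norm{F(z)}
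\end{equation}
for all commuting $T\in M_n(\C)^d$ and all matrix-valued polynomials $F$.
\end{theorem}

If $T$ lies in a noncommutative operator ball $\{T:\norm{\sum_jQ_j\otimes T_j}<1\}$, then compression to unit vectors shows that $\conv W(T)$ lies in the scalar level of that ball. Theorem~\ref{thm:convex} therefore replaces the exponential constants of \cite{Kiri} by polynomial ones, without further hypotheses on the ball. By Theorem~\ref{thm:numerical}, the exponent in \eqref{eq:convex} cannot be lowered below $(d-1)/d$. We do not determine its best value, nor the exact growth of $C_n$.

Theorems~\ref{thm:row} and~\ref{thm:numerical} rest on one inequality. Write $z\cdot T=\sum_jz_jT_j$, and let $\norm{\cdot}_2$ be the Hilbert--Schmidt norm. Let $\mathcal O_{s,r}$ be the space of $M_{s,r}(\C)$-valued functions holomorphic near $\overline\B$. For $u=\sum u_\alpha z^\alpha$ and $h=\sum h_\alpha z^\alpha$ in $\mathcal O_{s,r}$, the Drury--Arveson norm and its bilinear pairing are
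\[
 \norm h_{\DA}^2=\sum_\alpha\frac{\alpha!}{|\alpha|!}\norm{h_\alpha}_2^2,
 \qquad
 [u,h]=\sum_\alpha\frac{\alpha!}{|\alpha|!}\tr(u_\alpha^{\mathsf T}h_\alpha).
\]
We denote by $\norm u_{L^p}$ the norm of $\zeta\mapsto\norm{u(\zeta)}_2$ in $L^p(\sigma)$, where $\sigma$ is normalized surface measure on $\partial\B$.

\begin{theorem}\label{thm:key}
For every $d\geq2$ there is a constant $B_d$ with the following property. Let $T\in M_n(\C)^d$ be a commuting tuple with joint spectrum in $\B$, let $X\in M_{n,r}(\C)$ and $Y\in M_{n,s}(\C)$, and put
\begin{equation}\label{eq:transfer}
        h(z)=Y^*(I-z\cdot T)^{-1}X.
\end{equation}
Then
\begin{equation}\label{eq:key}
 \abs{[u,h]}\leq B_d\,n^{\frac{d-1}{2d}}\norm u_{L^{2d}}\norm h_{\DA}
 \qquad(u\in\mathcal O_{s,r}).
\end{equation}
In particular,
\begin{equation}\label{eq:bernstein}
        \norm h_{\DA}\leq B_d\,n^{\frac{d-1}{2d}}\norm h_{L^{2d}}.
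\end{equation}
\end{theorem}

The extremal vectors used for Theorem~\ref{thm:numerical} come from \AA hag, Czy\.z, and Virtanen \cite{ACV}. They obtain a complete bound from column and row square functions indexed by words, a count of dimensions, and extremal vectors whose input and output spaces are orthogonal. Our two square functions resemble theirs, but are built on $X$ and $Y$ instead of the identity, and have weights of size $(k+1)^{-1/2}$ rather than geometric weights. The trace of the product of the two square functions is then controlled by $\norm h_{\DA}^2$, and the dimension enters when one of them is normalized. Theorem~\ref{thm:row} needs one application of Theorem~\ref{thm:key}. Theorem~\ref{thm:numerical} needs two, made at the extremal vectors of \cite{ACV}, and this accounts for the doubled exponent.

Several other ideas are borrowed. The use of finite-rank Hankel forms to prove Bernstein-type inequalities such as \eqref{eq:bernstein} is due to Peller \cite[Chapter~6]{Peller}; see also Bourgain's finite-dimensional similarity estimate \cite{Bourgain}. The orthogonality in \cite{ACV} comes from a variational lemma of Hartz and McCarthy \cite{HM}. Positivity of the real part of the resolvent was brought into the subject by Delyon and Delyon \cite{DD}. Testing an extremal $F$ against both $FG$ and $GF$, and then comparing the blocks of that positive kernel, follows the one-variable argument of \cite{OpenAI}.

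Section~\ref{sec:pairing} collects the formulas on the ball that we need. Section~\ref{sec:square} introduces the square functions and proves Theorem~\ref{thm:key}. Theorems~\ref{thm:row} and~\ref{thm:superpolynomial} are proved in Section~\ref{sec:row}, Theorem~\ref{thm:numerical} in Section~\ref{sec:extremal}, and Theorem~\ref{thm:convex} in Section~\ref{sec:convex}.

\section{The functional calculus and the Drury--Arveson pairing}\label{sec:pairing}

Throughout, $d\geq2$. The constants implicit in $\lesssim$, $\gtrsim$, and $\asymp$ depend only on $d$.

Commuting matrices $T_1,\ldots,T_d\in M_n(\C)$ are upper triangular in a common orthonormal basis. The $d$-tuples of corresponding diagonal entries form the joint spectrum $\Sigma(T)$, a subset of $W(T)$ with at most $n$ points. If $f$ is holomorphic near $\Sigma(T)$, then $f(T)$ is determined by finitely many Taylor coefficients of $f$ at these points. The map $f\mapsto f(T)$ is a homomorphism, and the spectrum of $f(T)$ is $f(\Sigma(T))$.

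Let $v$ be normalized volume measure on $\B$, and put
\[
 \delta(z)=1-|z|^2,\qquad d\lambda=\delta^{-d-1}\dd v .
\]
For $\beta>d$, let $v_\beta$ be the probability measure proportional to $\delta^\beta\dd\lambda$. We write $(\beta)_k=\beta(\beta+1)\cdots(\beta+k-1)$. For fixed $\beta>0$, the ratio $(\beta)_k/k!$ is comparable to $(k+1)^{\beta-1}$. The monomials are orthogonal with respect to $v_\beta$ and $\sigma$, and
\begin{equation}\label{eq:moments}
 \int_\B|z^\alpha|^2\dd v_\beta=\frac{\alpha!}{(\beta)_{|\alpha|}},
 \qquad
 \int_{\partial\B}|\zeta^\alpha|^2\dd\sigma=\frac{\alpha!}{(d)_{|\alpha|}};
\end{equation}
see \cite[Lemma~1.11]{Zhu}.

Suppose that $\Sigma(T)\subset\B$. Then $R(z)=(I-z\cdot T)^{-1}$ is holomorphic near $\overline\B$, and for every positive integer $m$,
\begin{equation}\label{eq:powers}
        R(z)^m=\sum_\alpha\frac{(m)_{|\alpha|}}{\alpha!}z^\alpha T^\alpha .
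\end{equation}
These series, and the Taylor series of functions in $\mathcal O_{s,r}$, converge absolutely and uniformly on $\overline\B$. We identify a matrix $X\in M_{n,r}(\C)$ having columns $x_1,\ldots,x_r$ with the vector $x=\sum_je_j\otimes x_j\in\C^r\otimes\C^n$. Thus $\norm x=\norm X_2$. We identify $Y$ with $y$ in the same way.

\begin{lemma}\label{lem:pairing}
Let $\Sigma(T)\subset\B$, and let $h$ be given by \eqref{eq:transfer}. For every $u\in\mathcal O_{s,r}$,
\begin{equation}\label{eq:pairing}
 [u,h]=\ip{u(T)x}{y}
 =\int_\B\tr\bigl(u(\overline z)^{\mathsf T}\,Y^*R(z)^{2d}X\bigr)\dd v_{2d}(z).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:moments} and \eqref{eq:powers}, all three expressions equal $\sum_\alpha\tr(u_\alpha^{\mathsf T}Y^*T^\alpha X)$.
\end{proof}

The next two estimates are classical. The first is a vector-valued case of an inequality of Burbea \cite{Burbea}. We give the proofs because the constants must not depend on $r$ and $s$.

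\begin{lemma}\label{lem:embedding}
For $u\in\mathcal O_{s,r}$ and $\tau>0$,
\begin{align}
 \norm u_{L^{2d}}&\leq\norm u_{\DA},\label{eq:embedding}\\
 \lambda\bigl\{z\in\B:\delta(z)^{1/2}\norm{u(z)}_2>\tau\bigr\}
 &\lesssim\tau^{-2d}\norm u_{L^{2d}}^{2d}.\label{eq:weak}
\end{align}
\end{lemma}

\begin{proof}
Regard $u$ as a function with values in a Hilbert space, and put $w=u^{\otimes d}$. Write $c_\alpha=|\alpha|!/\alpha!$. Comparing coefficients in $(1-z_1-\cdots-z_d)^{-d}$ gives
\[
 \sum_{\alpha^1+\cdots+\alpha^d=\gamma}c_{\alpha^1}\cdots c_{\alpha^d}
 =\frac{(d)_{|\gamma|}}{\gamma!}.
\]
By the Cauchy--Schwarz inequality,
\[
 \frac{\gamma!}{(d)_{|\gamma|}}\norm{w_\gamma}^2
 \leq\sum_{\alpha^1+\cdots+\alpha^d=\gamma}\ \prod_{i=1}^d\frac{\norm{u_{\alpha^i}}_2^2}{c_{\alpha^i}}.
\]
Sum over $\gamma$. By \eqref{eq:moments}, the left side becomes $\int\norm w^2\dd\sigma=\norm u_{L^{2d}}^{2d}$. The right side becomes $\norm u_{\DA}^{2d}$. This is \eqref{eq:embedding}.

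For $\zeta\in\partial\B$, put $u^+(\zeta)=\sup_{0\leq t\leq1}\norm{u(t\zeta)}_2$. The function $\norm u_2$ is subharmonic on each complex line through the origin. The Hardy--Littlewood maximal theorem on these lines gives $\int(u^+)^{2d}\dd\sigma\lesssim\norm u_{L^{2d}}^{2d}$. If $t\zeta$ belongs to the set in \eqref{eq:weak}, then $1-t^2>(\tau/u^+(\zeta))^2$. In polar coordinates, with $\eta=1-t^2$, the measure of this set is therefore at most
\[
 \int_{\partial\B}\int_{(\tau/u^+(\zeta))^2}^\infty\frac{d}{\eta^{d+1}}\dd\eta\dd\sigma(\zeta)
 =\tau^{-2d}\int_{\partial\B}(u^+)^{2d}\dd\sigma .\qedhere
\]
\end{proof}

\section{Weighted square functions and the dimension count}\label{sec:square}

In this section, $T$, $X$, $Y$, and $h$ are as in Theorem~\ref{thm:key}. Let $\mathcal W_k=\{1,\ldots,d\}^k$. For $w\in\mathcal W_k$, put $T_w=T_{w_1}\cdots T_{w_k}$, the empty product being $I$. A monomial $T^\alpha$ arises from $|\alpha|!/\alpha!$ words. Hence \eqref{eq:powers} gives
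\begin{equation}\label{eq:words}
 \norm h_{\DA}^2=\sum_{k=0}^\infty\varepsilon_k,
 \qquad
 \varepsilon_k=\sum_{w\in\mathcal W_k}\norm{Y^*T_wX}_2^2 .
\end{equation}
Put $\beta=2d-\frac12$ and
\[
        \omega_k=\frac{(d)_k^2}{k!\,(\beta)_k}\asymp(k+1)^{-1/2}.
\]
The column and row square functions are
\begin{equation}\label{eq:square}
 P=\sum_{k=0}^\infty\omega_k\sum_{w\in\mathcal W_k}T_w^*YY^*T_w,
 \qquad
 Q=\sum_{k=0}^\infty\omega_k\sum_{w\in\mathcal W_k}T_wXX^*T_w^*.
\end{equation}

\begin{lemma}\label{lem:square}
The series in \eqref{eq:square} converge, and
\begin{equation}\label{eq:square-integral}
 P=\int_\B(R^d)^*YY^*R^d\dd v_\beta,
 \qquad
 Q=\int_\B R^dXX^*(R^d)^*\dd v_\beta .
\end{equation}
Moreover,
\begin{equation}\label{eq:trace}
        \tr(PQ)\lesssim\norm h_{\DA}^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:moments} and \eqref{eq:powers}, the second integral in \eqref{eq:square-integral} is
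\[
 \sum_\alpha\frac{(d)_{|\alpha|}^2}{\alpha!\,(\beta)_{|\alpha|}}T^\alpha XX^*(T^\alpha)^*
 =\sum_\alpha\omega_{|\alpha|}\frac{|\alpha|!}{\alpha!}T^\alpha XX^*(T^\alpha)^*=Q.
\]
The calculation for $P$ is the same. Concatenation is a bijection from $\mathcal W_j\times\mathcal W_k$ onto $\mathcal W_{j+k}$, so
\[
 \tr(PQ)=\sum_{j,k\geq0}\omega_j\omega_k\,\varepsilon_{j+k}.
\]
The sums $\sum_{j+k=l}(j+1)^{-1/2}(k+1)^{-1/2}$ are bounded independently of $l$. Thus \eqref{eq:trace} follows from \eqref{eq:words}.
\end{proof}

The order $n$ of the matrices enters the proof of Theorem~\ref{thm:key} only through the next lemma.

\begin{lemma}\label{lem:count}
The function $U(z)=\delta(z)^\beta\norm{Y^*R(z)^{2d}X}_2$ satisfies
\begin{equation}\label{eq:count}
 \int_\B U^2\dd\lambda\lesssim\norm h_{\DA}^2,
 \qquad
 \int_\B U\dd\lambda\lesssim\sqrt n\,\norm h_{\DA}.
\end{equation}
\end{lemma}

\begin{proof}
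Since $2\beta=4d-1$, formulas \eqref{eq:moments} and \eqref{eq:powers} give
\[
 \int_\B U^2\dd\lambda
 \asymp\sum_{k=0}^\infty\frac{(2d)_k^2}{k!\,(4d-1)_k}\,\varepsilon_k
 \asymp\sum_{k=0}^\infty\varepsilon_k .
\]
This is the first estimate.

For $\eta>0$, put $S=(Q+\eta I)^{1/2}$. Then
\[
 \norm{Y^*R^{2d}X}_2\leq\norm{Y^*R^dS}_2\norm{S^{-1}R^dX}_2 .
\]
The Cauchy--Schwarz inequality in $L^2(v_\beta)$ and \eqref{eq:square-integral} give
\[
 \int_\B U\dd\lambda
 \lesssim\bigl(\tr P(Q+\eta I)\bigr)^{1/2}\bigl(\tr Q(Q+\eta I)^{-1}\bigr)^{1/2}.
\]
The last trace is at most $n$. Let $\eta\to0^+$ and use \eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
We may assume that $\norm u_{L^{2d}}=\norm h_{\DA}=1$. Put $V(z)=\delta(z)^{1/2}\norm{u(\overline z)}_2$. Since $\beta+\frac12=2d$, Lemma~\ref{lem:pairing} gives
\[
        \abs{[u,h]}\lesssim\int_\B UV\dd\lambda .
\]
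The measure $\lambda$ is invariant under complex conjugation, so \eqref{eq:weak} gives $\lambda\{V>t\}\lesssim t^{-2d}$. Because $d\geq2$,
\[
 \int_{\{V>\tau\}}V^2\dd\lambda
 =\tau^2\lambda\{V>\tau\}+\int_\tau^\infty2t\,\lambda\{V>t\}\dd t
 \lesssim\tau^{2-2d}.
\]
Use the second estimate in \eqref{eq:count} on $\{V\leq\tau\}$. On the complement, use the first estimate and the Cauchy--Schwarz inequality. We obtain
\[
        \int_\B UV\dd\lambda\lesssim\tau\sqrt n+\tau^{1-d}.
\]
For $\tau=n^{-1/(2d)}$, both terms equal $n^{(d-1)/(2d)}$. This proves \eqref{eq:key}.

Finally, let $u(z)=\overline{h(\overline z)}$, with entrywise conjugation. Then $[u,h]=\norm h_{\DA}^2$ and $\norm u_{L^{2d}}=\norm h_{L^{2d}}$, which gives \eqref{eq:bernstein}.
\end{proof}

\section{Row contractions}\label{sec:row}

We write $\norm F_\infty=\sup_{z\in\B}\norm{F(z)}$. For matrix-valued functions of compatible sizes, \eqref{eq:embedding} gives
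\begin{equation}\label{eq:module}
 \norm{FG}_{L^{2d}}\leq\norm F_\infty\norm G_{\DA},
 \qquad
 \norm{GF}_{L^{2d}}\leq\norm F_\infty\norm G_{\DA}.
\end{equation}
The upper bound combines this with the identity behind the model of Drury and Arveson \cite{Drury,Arveson}.

\begin{proposition}\label{prop:row-upper}
One has $C^{\cb}_{d,n}\leq B_d\,n^{(d-1)/(2d)}$.
\end{proposition}

\begin{proof}
Replacing $T$ by $tT$ and letting $t\to1^-$, we may assume that $\norm{\sum_jT_jT_j^*}<1$. Then both $T$ and $T^*=(T_1^*,\ldots,T_d^*)$ have joint spectrum in $\B$. Put $\Delta=(I-\sum_jT_jT_j^*)^{1/2}$. Telescoping gives
\begin{equation}\label{eq:stein}
        \sum_{k=0}^\infty\sum_{w\in\mathcal W_k}T_w\Delta^2T_w^*=I.
\end{equation}
Let $F$ be an $s\times r$ matrix-valued polynomial. Let $x\in\C^r\otimes\C^n$ and $y\in\C^s\otimes\C^n$ be unit vectors, and define
\[
 g(z)=\bigl(\Delta(I-z\cdot T^*)^{-1}X\bigr)^{\mathsf T}\in M_{r,n}(\C),
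 \qquad
 h(z)=Y^*R(z)\Delta\in M_{s,n}(\C).
\]
By \eqref{eq:words} and \eqref{eq:stein}, $\norm g_{\DA}=\norm h_{\DA}=1$. The same identity shows that
\[
 \sum_{l=1}^ng_{jl}(T)\Delta e_l=\sum_wT_w\Delta^2T_w^*x_j=x_j
 \qquad(1\leq j\leq r).
\]
Thus $g(T)$ maps the vector associated with the matrix $\Delta$ to $x$. Lemma~\ref{lem:pairing} now gives $\ip{F(T)x}{y}=[Fg,h]$. By \eqref{eq:key} and \eqref{eq:module}, the modulus of this number is at most $B_dn^{(d-1)/(2d)}\norm F_\infty$.
\end{proof}

For the examples, let $M_j$ be multiplication by $z_j$ on the scalar Drury--Arveson space. If $p$ is homogeneous of degree $k\geq1$, then $M_j^*p=k^{-1}\partial_jp$. Hence $\sum_jM_jM_j^*$ is the projection onto the orthogonal complement of the constants.

Let $\mathcal M\neq\{0\}$ be a finite-dimensional space that is spanned by homogeneous polynomials and closed under differentiation. It is invariant under each $M_j^*$. The compressions $S_j$ of $M_j$ to $\mathcal M$ therefore form a commuting row contraction, and
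\begin{equation}\label{eq:compression}
        p(S)1=p\qquad(p\in\mathcal M).
\end{equation}

We use the following theorem of Ryll and Wojtaszczyk \cite{RW}: there are $c_d>0$ and homogeneous polynomials $p_k$ of every degree $k\geq0$ such that
\begin{equation}\label{eq:RW}
        \norm{p_k}_\infty=1,\qquad\norm{p_k}_{L^2}\geq c_d .
\end{equation}
By \eqref{eq:moments}, every homogeneous polynomial $p$ of degree $k$ satisfies
\begin{equation}\label{eq:homogeneous}
 \norm p_{\DA}^2=N_k\norm p_{L^2}^2,
 \qquad N_k=\frac{(d)_k}{k!}\asymp(k+1)^{d-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:row}]
The upper bound is Proposition~\ref{prop:row-upper}. Let $k$ be the largest integer with $\binom{k+d}{d}\leq n$. Then $k+1\gtrsim n^{1/d}$. Let $\mathcal M$ be the space of polynomials of degree at most $k$, which has dimension $\binom{k+d}{d}$. By \eqref{eq:compression}--\eqref{eq:homogeneous},
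\[
 \norm{p_k(S)}\geq c_dN_k^{1/2}\gtrsim n^{\frac{d-1}{2d}}.
\]
Adding a zero block produces matrices of order exactly $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:superpolynomial}]
Identify $\C^{m^2}$ with $M_m(\C)$ in the Hilbert--Schmidt norm. Let $\mathcal M$ be the span of all minors of $z$, including the empty minor $1$. It is closed under differentiation, and
\[
        \dim\mathcal M\leq\sum_{k=0}^m\binom mk^2\leq4^m .
\]
The determinant is a signed sum of $m!$ square-free monomials of degree $m$, so $\norm{\det}_{\DA}=1$. By \eqref{eq:compression}, this polynomial evaluated at $S$ has norm at least one. On the other hand, the arithmetic--geometric mean inequality for the squares of the singular values gives $|\det z|\leq m^{-m/2}$ on $\B$. This proves the first assertion. For the second, take $m=\lfloor\log_4n\rfloor$.
\end{proof}

\section{Extremal vectors and the joint numerical range}\label{sec:extremal}

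The hypothesis $W(T)\subset\overline\B$ does not provide the identity \eqref{eq:stein}. In its place we use the following result of \AA hag, Czy\.z, and Virtanen.

\begin{proposition}[{\cite[Theorem~5.3]{ACV}}]\label{prop:extremal}
Let $\theta$ be a unital homomorphism from a finite-dimensional unital operator algebra $\mathfrak A$ into $M_n(\C)$, and suppose that $\kappa=\norm\theta_{\cb}>1$. Then there are $r,s\geq1$, a contraction $Z\in M_{s,r}(\mathfrak A)$, and unit vectors $x\in\C^r\otimes\C^n$, $y\in\C^s\otimes\C^n$ such that
\[
 \theta^{(s,r)}(Z)x=\kappa y,\qquad
 \theta^{(s,r)}(Z)^*y=\kappa x,\qquad X^*Y=0.
\]
\end{proposition}

The last identity expresses the orthogonality of the Schmidt vectors of $x$ and $y$ in $\C^n$.

\begin{proposition}\label{prop:numerical-upper}
One has $K^{\cb}_{d,n}\lesssim n^{(d-1)/d}$.
\end{proposition}

\begin{proof}
By scaling, we may assume that $W(T)\subset\B$. Then $\Sigma(T)\subset\B$, and \eqref{eq:pairing} shows that $f\mapsto f(T)$ is completely bounded on the ball algebra. Let $\kappa$ be its completely bounded norm. We may assume that $\kappa>1$.

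The quotient of the ball algebra by the kernel of this map is a finite-dimensional operator algebra \cite{BRS}. The induced homomorphism also has completely bounded norm $\kappa$, and we apply Proposition~\ref{prop:extremal} to it. The element $Z$ has a polynomial lift $F$ with $\norm F_\infty\leq2$. Indeed, take a lift of norm less than $3/2$ and approximate it uniformly by polynomials. The small error in the quotient can be removed by a fixed linear right inverse of the quotient map with values in the polynomials. Thus
\begin{equation}\label{eq:singular}
        F(T)x=\kappa y,\qquad F(T)^*y=\kappa x,\qquad X^*Y=0.
\end{equation}
Put $M=B_dn^{(d-1)/(2d)}$ and
\[
 h=Y^*RX,\qquad \widetilde h=X^*RY,\qquad h_1=X^*RX,\qquad h_2=Y^*RY.
\]
Since $[F,h]=\kappa$, the function $h$ is not zero.

We first bound the diagonal blocks in terms of $h$. For polynomials $G_1$ and $G_2$ of sizes $r\times r$ and $s\times s$, Lemma~\ref{lem:pairing} and \eqref{eq:singular} give
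\begin{align*}
 \kappa[G_1,h_1]&=\ip{G_1(T)x}{F(T)^*y}=[FG_1,h],\\
 \kappa[G_2,h_2]&=\ip{G_2(T)F(T)x}{y}=[G_2F,h].
\end{align*}
Apply \eqref{eq:key} and \eqref{eq:module}, and take the supremum over $\norm{G_i}_{\DA}\leq1$. This gives
\begin{equation}\label{eq:diagonal}
        \kappa\norm{h_i}_{\DA}\leq2M\norm h_{\DA}\qquad(i=1,2).
\end{equation}

We next bound $h$ in terms of the diagonal blocks. For $\zeta\in\partial\B$, the inclusion $W(T)\subset\B$ gives $\Ree(I-\zeta\cdot T)\succeq0$, and hence $R(\zeta)+R(\zeta)^*\succeq0$. Congruence by the block row $(X\ \ Y)$ shows that
\[
 \begin{pmatrix}h_1+h_1^*&\widetilde h+h^*\\ h+\widetilde h^*&h_2+h_2^*\end{pmatrix}\succeq0
 \qquad\text{on }\partial\B .
\]
In a positive block matrix with diagonal blocks $A_1$ and $A_2$, the lower corner has the form $A_2^{1/2}EA_1^{1/2}$ with $\norm E\leq1$. By H\"older's inequality for Schatten norms, its Hilbert--Schmidt norm is at most $(\norm{A_1}_2\norm{A_2}_2)^{1/2}$. Therefore
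\begin{equation}\label{eq:pointwise}
 \lVert h+\widetilde h^*\rVert_2\leq\norm{h_1}_2+\norm{h_2}_2
 \qquad\text{on }\partial\B .
\end{equation}
By orthogonality, $\widetilde h(0)=X^*Y=0$. On each circle $t\mapsto e^{it}\zeta$, the function $\widetilde h^*$ thus has only negative frequencies, and $h$ is the Riesz projection of $h+\widetilde h^*$. M.~Riesz's theorem holds for functions with values in a Hilbert space, with a constant independent of that space. Integration over the circles, followed by \eqref{eq:pointwise} and \eqref{eq:embedding}, gives
\begin{equation}\label{eq:offdiagonal}
        \norm h_{L^{2d}}\lesssim\norm{h_1}_{\DA}+\norm{h_2}_{\DA}.
\end{equation}

Combining \eqref{eq:bernstein}, \eqref{eq:offdiagonal}, and \eqref{eq:diagonal}, we obtain
\[
 \norm h_{\DA}\leq M\norm h_{L^{2d}}\lesssim\frac{M^2}{\kappa}\norm h_{\DA}.
\]
Since $h\neq0$, it follows that $\kappa\lesssim M^2$.
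\end{proof}

For the lower bound we join a truncated shift to its adjoint by a Hankel form. The shape of this construction goes back to the polydisk examples of Dixon \cite{Dixon}.

\begin{proposition}\label{prop:numerical-lower}
For every $k\geq0$ there is a commuting $d$-tuple $T$ of matrices of order $2\binom{k+d}{d}$ such that
\[
 \norm{z\cdot T}\leq|z|\quad(z\in\C^d),
 \qquad
 \norm{p_{2k+1}(T)}\geq c_d^2N_k .
\]
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the space of polynomials of degree at most $k$ with the Drury--Arveson norm, and let $S$ be the compressed shift from Section~\ref{sec:row}. Write $\mathcal M_l$ for the homogeneous polynomials of degree $l$, and $f_l$ for the component of $f$ in $\mathcal M_l$. The matrices of the $S_j$ in the basis of normalized monomials are real. Hence $[S_j^*f,g]=[f,S_jg]$ for $f,g\in\mathcal M$.

Define a functional $L$ on polynomials, and operators $\Gamma_j$ on $\mathcal M$, by
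\[
 L(u)=N_k\int_{\partial\B}u\,\overline{p_{2k+1}}\dd\sigma,
 \qquad
 [\Gamma_jf,g]=L(z_jf_kg_k).
\]
Then $\Gamma_j$ maps $\mathcal M_k$ into itself and vanishes on $\mathcal M_l$ for $l<k$. On $\mathcal M\oplus\mathcal M$, put
\[
        T_j=\begin{pmatrix}S_j&0\\ \Gamma_j&S_j^*\end{pmatrix}.
\]
The lower corner of $T_iT_j$ satisfies
\[
 [(\Gamma_iS_j+S_i^*\Gamma_j)f,g]=L\bigl(z_iz_j(f_{k-1}g_k+f_kg_{k-1})\bigr),
\]
where components of negative degree are zero. This is symmetric in $i$ and $j$, so the tuple commutes.

For $z\in\C^d$, \eqref{eq:RW} and \eqref{eq:homogeneous} give
\[
 \abs{[(z\cdot\Gamma)f,g]}\leq|z|N_k\norm{f_k}_{L^2}\norm{g_k}_{L^2}
 =|z|\norm{f_k}_{\DA}\norm{g_k}_{\DA}.
\]
The operator $z\cdot T$ maps each of the mutually orthogonal subspaces
\[
 \mathcal M_0\oplus0,\ \ldots,\ \mathcal M_k\oplus0,\quad
 0\oplus\mathcal M_k,\ \ldots,\ 0\oplus\mathcal M_0
\]
into the next one, and it annihilates the last. Each step is a restriction of $z\cdot S$, $z\cdot\Gamma$, or $z\cdot S^*$, and so has norm at most $|z|$. Hence $\norm{z\cdot T}\leq|z|$.

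Write a monomial of degree $2k+1$ as $u=gz_jf$, with $f,g\in\mathcal M_k$. Then
\[
 u(T)(1\oplus0)=0\oplus g(S^*)\Gamma_jf=0\oplus[\Gamma_jf,g]\,1=0\oplus L(u)1 .
\]
By linearity, this holds for every homogeneous $u$ of degree $2k+1$. Finally, $L(p_{2k+1})\geq c_d^2N_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:numerical}]
The upper bound is Proposition~\ref{prop:numerical-upper}, and the lower bound is trivial for $n=1$. For $n\geq2$, let $k$ be the largest integer with $2\binom{k+d}{d}\leq n$. Add a zero block to the tuple in Proposition~\ref{prop:numerical-lower}. The inequality $\norm{z\cdot T}\leq|z|$ gives $W(T)\subset\overline\B$. Hence $K_{d,n}\geq c_d^2N_k\gtrsim n^{(d-1)/d}$.
\end{proof}

\section{Polynomial bounds on arbitrary convex sets}\label{sec:convex}

We call a matrix \emph{accretive} if its real part is positive definite. This class is closed under sums, positive multiples, and inverses. It is also closed under principal square roots, because
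\[
        B^{1/2}=\frac1\pi\int_0^\infty t^{-1/2}(I+tB^{-1})^{-1}\dd t .
\]
We shall write $F(T)$ as an integral of products of boundedly many accretive matrices, each product having bounded spectral radius. Such products are estimated by the triangular truncation argument of Kahan \cite{Kahan}. We denote the spectral radius by $\spr$.

\begin{lemma}\label{lem:product}
If $B_1,\ldots,B_m\in M_n(\C)$ are commuting accretive matrices, then
\[
        \norm{B_1\cdots B_m}\leq(2n)^{3m}\spr(B_1\cdots B_m).
\]
\end{lemma}

\begin{proof}
The functions $\frac\pi2\pm i\log z$ map the right half-plane into itself. Von Neumann's inequality for the half-plane therefore gives $\norm{\Imm\log B_j}\leq\pi/2$. Put $L=\sum_j\log B_j$. Then $e^L=B_1\cdots B_m$ and $\norm{L-L^*}\leq m\pi$.

Choose an orthonormal basis, indexed by $0,\ldots,n-1$, in which $L=\Lambda+E$ with $\Lambda$ diagonal and $E$ strictly upper triangular. Sort the entries $(i,j)$ of $E$ according to the highest binary digit in which $i$ and $j$ differ. This writes $E$ as a sum of at most $\log_2(2n)$ matrices $E_l$. Each $E_l+E_l^*$ is a direct sum of zero blocks and of blocks $\left(\begin{smallmatrix}0&H\\H^*&0\end{smallmatrix}\right)$, where $H$ is a submatrix of $L-L^*$. Hence
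\[
        \norm{\Ree E}\leq\frac{m\pi}2\log_2(2n)\leq3m\log(2n).
\]
The norm of $e^L$ is at most the exponential of the largest eigenvalue of $\Ree L$. Therefore $\norm{e^L}\leq\spr(e^L)\,e^{\norm{\Ree E}}$.
\end{proof}

Let $\Omega\subset\C^d$ be a bounded convex domain with smooth boundary. No implicit constant below depends on $\Omega$. Let $\mathcal C$ be the cone of complex affine functions with nonnegative real part on $\Omega$. A nonconstant member of $\mathcal C$ has strictly positive real part there.

We attach coordinates to each point by Auerbach's choice of a maximal determinant. For $p\in\Omega$, the set $\{a\in\mathcal C:a(p)=1\}$ is compact, and the linear parts of its members form a neighborhood of zero. Choose $a_1^p,\ldots,a_d^p$ in this set so that the modulus of the determinant of their linear parts is maximal, and denote this maximum by $J(p)>0$. Put $a_0^p=1$ and
\[
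 \rho(p,z)=1+\sum_{j=1}^d\abs{a_j^p(z)-1}\asymp\sum_{j=0}^d\abs{a_j^p(z)},
 \qquad
 D(p,q)=\rho(p,q)\rho(q,p).
\]

\begin{lemma}\label{lem:frames}
Let $p,q,q'\in\Omega$. Every $a\in\mathcal C$ can be written as
\begin{equation}\label{eq:cramer}
 a=a(p)+\sum_{j=1}^dc_j(a_j^p-1),\qquad|c_j|\leq\Ree a(p).
\end{equation}
Moreover,
\begin{align}
 |a(z)|&\leq\rho(p,z)|a(p)|\qquad(a\in\mathcal C,\ z\in\C^d),\label{eq:harnack}\\
 D(p,q)&\lesssim D(p,q')D(q',q),\label{eq:triangle}\\
 \frac{J(p)}{J(q)}&\lesssim\frac{\rho(p,q)^{d+1}}{D(p,q)}.\label{eq:determinant}
\end{align}
\end{lemma}

\begin{proof}
For constant $a$, take $c_j=0$. Otherwise, the function $(a-i\Imm a(p))/\Ree a(p)$ belongs to $\mathcal C$ and has value one at $p$. Cramer's rule and maximality give \eqref{eq:cramer}, and \eqref{eq:harnack} follows. Applying \eqref{eq:harnack} at $q'$ to each $a_j^p$ gives $\rho(p,q)\lesssim\rho(p,q')\rho(q',q)$. This proves \eqref{eq:triangle}.

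Let $A\in M_{d+1}(\C)$ be defined by $a_i^p=\sum_{j=0}^dA_{ij}a_j^q$. Then $|\det A|=J(p)/J(q)$, and \eqref{eq:cramer} at $q$ gives $\norm A\lesssim\rho(p,q)$. Evaluation at $p$ shows that $A^{-1}$ maps $(1,\ldots,1)$ to $(a_j^q(p))_j$. Hence
\[
 \rho(q,p)\lesssim\norm{A^{-1}}\leq\frac{\norm A^d}{|\det A|}
 \lesssim\rho(p,q)^d\,\frac{J(q)}{J(p)},
\]
which is \eqref{eq:determinant}.
\end{proof}

Using principal square roots, define
\[
        \phi_p=\sum_{j=0}^d(a_j^p)^{1/2}.
\]
This function is holomorphic in $\Omega$ and continuous on $\overline\Omega$. Every summand takes its values in the sector $|\arg w|\leq\pi/4$. The same is therefore true of $\phi_p$, and
\begin{equation}\label{eq:phi}
 \phi_p(p)=d+1,\qquad|\phi_p(z)|^2\asymp\rho(p,z)\quad(z\in\overline\Omega).
\end{equation}

\begin{lemma}\label{lem:representation}
For every $p\in\Omega$, there are a complex measure $\mu_p$ on $\partial\Omega$ with $\norm{\mu_p}\lesssim1$ and a continuous family of nonconstant functions $b_{p,\zeta}\in\mathcal C$, $\zeta\in\partial\Omega$, with the following property. If $k_{p,\zeta}=\phi_p^{4d}\,b_{p,\zeta}^{-d}$, then
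\begin{equation}\label{eq:representation}
 f(q)=\int_{\partial\Omega}f(\zeta)k_{p,\zeta}(q)\dd\mu_p(\zeta),
 \qquad
 |k_{p,\zeta}(q)|\lesssim D(p,q)^{2d}
\end{equation}
for all polynomials $f$ and all $q\in\Omega$.
\end{lemma}

\begin{proof}
After an affine change of coordinates, we may assume that $p=0$ and $a_j^p=1+z_j$. Let $\nu(\zeta)$ be the outward unit normal in these coordinates, and put $b_{p,\zeta}(z)=\ip{\zeta-z}{\nu(\zeta)}$. Convexity gives $b_{p,\zeta}\in\mathcal C$. By \eqref{eq:cramer}, $|b_{p,\zeta}(p)|\geq\max_j|\nu_j|\geq d^{-1/2}$. Applying \eqref{eq:harnack} at $q$, we get $|b_{p,\zeta}(q)|\gtrsim\rho(q,p)^{-1}$. Together with \eqref{eq:phi}, this gives the bound on $k_{p,\zeta}(q)$.

The Cauchy--Leray formula \cite[Chapter~IV, Section~3]{Range} states that
\[
        g(q)=\int_{\partial\Omega}g(\zeta)\,b_{p,\zeta}(q)^{-d}\dd\mu(\zeta)
\]
whenever $g$ is holomorphic in $\Omega$ and continuous on $\overline\Omega$. Up to a factor depending only on $d$, the measure $\mu$ is given by the form
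\[
 \sum_{j=1}^d(-1)^{j-1}\overline{\nu_j}\,\Bigl(\bigwedge_{l\neq j}d\overline{\nu_l}\Bigr)\wedge d\zeta_1\wedge\cdots\wedge d\zeta_d .
\]
Apply the formula to $g=f\phi_p^{-4d}$, and put $d\mu_p=\phi_p^{-4d}\dd\mu$.

It remains to bound the total variation. The map $\zeta\mapsto z=\zeta+\nu(\zeta)$ is a diffeomorphism of $\partial\Omega$ onto the convex surface $\partial(\Omega+\B)$. Its inverse is the nearest-point projection, so $\zeta$ and $\nu$ are $2$-Lipschitz functions of $z$. In this parametrization, $|\mu|$ is at most a constant times surface area. The part of a convex surface inside a ball has area at most that of the bounding sphere. Hence $|\mu|\{|\zeta|\leq t\}\lesssim t^{2d-1}$ for $t\geq1$. By \eqref{eq:phi},
\[
 \norm{\mu_p}\lesssim\int(1+|\zeta|)^{-2d}\dd|\mu|
 \lesssim\sum_{l=0}^\infty2^{-2dl}2^{(2d-1)l}\lesssim1.\qedhere
\]
\end{proof}

The kernel $k_{p,\zeta}$ is controlled only near $p$. A holomorphic partition of unity will confine it to the nearby part of the spectrum.

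\begin{proof}[Proof of Theorem~\ref{thm:convex}]
The set $\conv W(T)$ can be approximated from outside by bounded convex domains with smooth boundary. It is therefore enough to prove \eqref{eq:convex} with the supremum over such a domain $\Omega\supset W(T)$. If $a\in\mathcal C$ is nonconstant, then $a(T)$ is accretive. Consequently, $\phi_p(T)$ and $b_{p,\zeta}(T)^{-1}$ are accretive.

Put $\Sigma=\Sigma(T)\subset\Omega$. For $p\in\Sigma$, define
\[
 \psi_p=\frac{J(p)^{1/(2d+2)}}{\phi_p},
 \qquad\psi=\sum_{p\in\Sigma}\psi_p,
 \qquad\chi_p=\frac{\psi_p}{\psi}.
\]
Each $\psi_p$ has positive real part in $\Omega$, and the matrices $\psi_p(T)$ and $\psi(T)^{-1}$ are accretive. For $q\in\Sigma$, one has $|\psi(q)|\geq\psi_q(q)=J(q)^{1/(2d+2)}/(d+1)$. Thus \eqref{eq:phi} and \eqref{eq:determinant} give
\begin{equation}\label{eq:partition}
 |\chi_p(q)|\lesssim\left(\frac{J(p)}{J(q)}\right)^{\frac1{2d+2}}\rho(p,q)^{-1/2}
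 \lesssim D(p,q)^{-\frac1{2d+2}}
 \qquad(p,q\in\Sigma).
\end{equation}

This decay is too slow, so we raise the identity $\sum_p\chi_p=1$ to the power $m=8d(d+1)$. We obtain
\begin{equation}\label{eq:unity}
        1=\sum_{(q_1,\ldots,q_m)\in\Sigma^m}\chi_{q_1}\cdots\chi_{q_m}.
\end{equation}
Fix one term $\chi=\chi_{q_1}\cdots\chi_{q_m}$. Put $\Pi(q)=\prod_iD(q_i,q)$, and choose $p\in\Sigma$ minimizing $\Pi$ on $\Sigma$. Since $D$ is symmetric, \eqref{eq:triangle} gives
\[
        D(p,q)^m\lesssim\Pi(p)\Pi(q)\leq\Pi(q)^2\qquad(q\in\Sigma).
\]
It now follows from \eqref{eq:partition} that
\[
 |\chi(q)|\lesssim\Pi(q)^{-\frac1{2d+2}}\lesssim D(p,q)^{-\frac m{4d+4}}=D(p,q)^{-2d}
 \qquad(q\in\Sigma).
\]
By \eqref{eq:representation}, the matrix $(\chi k_{p,\zeta})(T)$ has spectral radius $\lesssim1$ for every $\zeta$. It is a product of $2m+5d$ commuting accretive matrices. Lemma~\ref{lem:product} therefore gives
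\[
        \norm{(\chi k_{p,\zeta})(T)}\lesssim n^{6m+15d}.
\]
The formula in \eqref{eq:representation} can be differentiated under the integral sign. Hence
\[
 (\chi F)(T)=\int_{\partial\Omega}F(\zeta)\otimes(\chi k_{p,\zeta})(T)\dd\mu_p(\zeta),
\]
and $\norm{(\chi F)(T)}\lesssim n^{6m+15d}\sup_\Omega\norm F$. There are at most $n^m$ terms in \eqref{eq:unity}. Since
\[
        7m+15d=56d^2+71d\leq100d^2
\]
for $d\geq2$, summation proves \eqref{eq:convex}.
\end{proof}

\end{document}
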